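# Bin Packing with Few Small Items: a Quadratic Polynomial Factor, Derandomization, and Tightness in Dimension One

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In Vector Bin Packing we are given $n$ vectors in $\mathbb Q_{\ge0}^d$ and must decide whether they fit into $\ell$ unit bins. A given set of $k$ items is *small*, and no three of the remaining *large* items fit together. Bin Packing is the case $d=1$, where the small items are those of size at most $1/3$.

Below, $\omega$ is the matrix multiplication exponent, $O^*$ hides polynomial factors, and $\tilde O$ hides powers of $\log n$. Arithmetic on input numbers has unit cost.

### Best previous results

- **Randomized algorithms.** Lassota, Łukasiewicz and Polak [1] solve Vector Bin Packing in time $O^*(2^k)$. Their best explicit bound is $\tilde O(2^kn^{\omega+o(1)}+2^kkn^2)$, after listing the feasible bins.
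- **Deterministic algorithms.** Bannach et al. [2] solve the case $d=1$ in time $O^*((k!)^2\,2^k)$. Recent preprints derandomize Exact Matching in bipartite graphs, and in subexponential time in general graphs [3]. They do not give the bound below, because the unweighted Exact Matching instances arising from [1] can already have $4^k$ vertices.
- **Lower bounds.** Under SETH the base $2$ is optimal in dimension $\Theta(n)$ [1]. The authors stress that their proof needs many dimensions, and for $d=1$ they cite only an ETH bound of $2^{\Omega(n)}$. A refutation of ETH, and hence of SETH, has since been announced [4], which would void both bounds. None of our proofs uses it.

### New results

Our first result improves the running time in the main theorem of [1], in every dimension. Matrix multiplication disappears from the exponential term.

**Theorem 1.** Vector Bin Packing with $k$ small items has a one-sided error Monte Carlo algorithm running in time
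$$\tilde O\big(2^k\,n^2\,(k^5+d)\big)+k^3n^{\omega+o(1)}.$$

The second result replaces $(k!)^2\,2^k$ by a single exponential.

**Theorem 2.** Bin Packing with $k$ small items can be solved deterministically in time $4^{k+O(\sqrt k\log^2k)}\,n^{O(1)}$.

The factor $n^2$ in Theorem 1 is conditionally optimal.

**Theorem 3.** Suppose that, for some $\varepsilon>0$ and $C$, Vector Bin Packing can be solved in time $(2^kn^{2-\varepsilon}+n^C)(kd)^{O(1)}$. Then, for some $\delta>0$, CNF-SAT with $N$ variables and $M$ clauses of arbitrary width can be solved in time $2^{(1-\delta)N}M^{O(1)}$.

Finally, the base $2$ is conditionally optimal already in dimension one.

**Theorem 4.** Consider Bin Packing ($d=1$) with $k$ small items.

(a) If it can be solved in time $O^*(c^k)$ for some $c>1$, then Set Cover with $u$ elements and at most $2^{u^{1/10}}$ sets of arbitrary sizes can be solved in time $c^{u+o(u)}$.

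(b) If it can be solved in time $O^*(2^{k/\gamma(k)})$ for a computable, nondecreasing, unbounded function $\gamma$, then $\mathrm{FPT}=\mathrm{W}[1]$.

In (a), any $c<2$ would refute the Log-Set Cover Conjecture of Krauthgamer and Trabelsi [5], which concerns sets of size $O(\log u)$. Refutations of the conjecture for *constant* set size were announced recently [6]. To our knowledge, the logarithmic version and the hardness of unbounded-width CNF-SAT both still stand.

**Limitations.** We do not lower the base $2$, and Theorem 4 shows what doing so would entail. Theorem 1 improves the polynomial factor, so it gains when $n$ is large compared with $k$. Theorem 2 is restricted to $d=1$ and has base $4$.

### Notation

We may assume that $k\ge2$, that $\ell\le n$, and that there are at most $2\ell$ large items. Add zero vectors until there are exactly $2\ell$ of them, and call these $2\ell$ items *slots*. Identify the small items with $[k]$, and write $w(X)$ for the sum of the items in $X\subseteq[k]$.

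Let $E_X$ be the set of pairs $xy$ of distinct slots with $x+y+w(X)\le\mathbf 1$. Let $G$ be the graph on the slots with edge set $E_\emptyset$. Since items are nonnegative,
$$E_X\subseteq E_{\{i\}}\subseteq E_\emptyset\qquad\text{for all } i\in X. \tag{1}$$

A *packing of* $Y\subseteq[k]$ is a perfect matching $M$ of $G$ together with a partition $(X_e)_{e\in M}$ of $Y$ such that $e\in E_{X_e}$ for each $e$. Parts may be empty, and the bin $e$ is *loaded* if $X_e\neq\emptyset$.

The instance is feasible exactly when $[k]$ has a packing. Both algorithms first check that $G$ has a perfect matching.

## 2. Proof of Theorem 1

As in [1, 7], we apply inclusion–exclusion to $2^k$ Pfaffians. The new idea is that a failed greedy step yields a small vertex set through which one Pfaffian can be computed from another, using only matrix–vector products.

An *anchor* for a small item $i$ is a set $Z$ of at most $2k$ slots such that $G-Z$ has a perfect matching, but no perfect matching of $G-Z$ contains an edge of $E_{\{i\}}$.

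An *option* is a pair $(e,X)$ with $X\ne\emptyset$ and $e\in E_X$. Fix an odd prime $p=\Theta(n^6)$.

**Lemma 5.** Suppose we are given $Y\subseteq[k]$, an anchor $Z_i$ for every $i\in Y$, and a set $\mathcal O$ of options $(e,X)$ with $X\subseteq Y$. We can decide whether $Y$ has a packing whose loaded bins all belong to $\mathcal O$ in time $\tilde O(2^{|Y|}k^3n^2)+n^{\omega+o(1)}$, with error probability $O(kn/p)$.

*Proof.* Introduce a variable $z_{e,X}$ for each $(e,X)\in\mathcal O$, and a variable $z_{e,\emptyset}$ for each edge $e$ of $G$. Set all other $z_{e,X}$ to zero. For $I\subseteq Y$, let $A_I$ be the skew-symmetric matrix whose entry above the diagonal at the pair $e$ is
$$\sum_{X\subseteq I}z_{e,X}\,t^{|X|}.$$
Define
$$P=\sum_{I\subseteq Y}(-1)^{|Y\setminus I|}\,[t^{|Y|}]\operatorname{Pf}A_I .$$

The Pfaffian expands over perfect matchings with a set $X_e$ chosen on each edge. Inclusion–exclusion retains the terms with $\bigcup_e X_e=Y$. The degree in $t$ then forces the sets to be disjoint. Distinct packings give distinct monomials, so $P$ is a nonzero polynomial exactly when the required packing exists. Its degree is at most $\ell$.

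Substitute independent uniform elements of $\mathbb F_p$ for the variables, and work in the ring $R=\mathbb F_p[t]/(t^{|Y|+1})$. Write $A[Z]$ for a principal submatrix, and $\bar Z$ for the complement of $Z$.

Both $G$ and every $G-Z_i$ have perfect matchings. By the Schwartz–Zippel lemma, the following therefore hold with probability $1-O(kn/p)$:

- $A_\emptyset$ and all the matrices $A_\emptyset[\bar Z_i]$ are nonsingular;
- $P$ evaluates to zero only if it is the zero polynomial.

Assume they hold. Every $A_I$ has constant term $A_\emptyset$, so all $A_I$ and $A_I[\bar Z_i]$ are invertible over $R$.

**A recurrence.** Let $i\in I$ and $J=I\setminus\{i\}$. By (1), the matrices $A_I$ and $A_J$ are supported on $G$ and differ only on $E_{\{i\}}$. No perfect matching of $G-Z_i$ uses an edge of $E_{\{i\}}$. Hence $A_I[\bar Z_i]$ and $A_J[\bar Z_i]$ have equal Pfaffians, and so equal determinants.

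Jacobi's identity $\det A\cdot\det(A^{-1}[Z])=\det A[\bar Z]$ now gives
$$\det A_I=\det A_J\cdot\frac{\det\big(A_J^{-1}[Z_i]\big)}{\det\big(A_I^{-1}[Z_i]\big)}. \tag{2}$$
All four determinants in (2) are units of $R$.

**Evaluating the recurrence.** Write $A_I=\sum_a A_I^{(a)}t^a$. The fast zeta transform, applied to each entry and each degree, computes all these matrices in $O(2^{|Y|}k^2n^2)$ operations. Invert $A_\emptyset$ once.

For a constant vector $b$, the solution $\xi=\sum_j\xi_jt^j$ of $A_I\xi=b$ satisfies
$$\xi_0=A_\emptyset^{-1}b,\qquad \xi_j=-A_\emptyset^{-1}\sum_{a=1}^{j}A_I^{(a)}\xi_{j-a}.$$
One column of $A_I^{-1}$ thus costs $O(k^2n^2)$ field operations, and (2) needs at most $4k$ columns.

The two small determinants cost $O(k^5)=O(k^3n^2)$ operations by Gaussian elimination. Unit pivots exist because these matrices are invertible over the local ring $R$. So we obtain all the values $\det A_I$ within the claimed time.

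Finally, $\operatorname{Pf}A_I/\operatorname{Pf}A_\emptyset$ is a square root of $\det A_I/\det A_\emptyset$ with constant term $1$. Since $p$ is odd, this root is unique and can be computed coefficient by coefficient. Summing gives $P/\operatorname{Pf}A_\emptyset$. ∎

**Finding the loaded bins.** A packing of $Y$ uses exactly one option containing a given item $i\in Y$. Split the remaining options containing $i$ into two halves. If a packing survives the deletion of the first half, delete that half. Otherwise delete the second half.

Repeat this until every item lies in exactly one option. The remaining options are the loaded bins of a packing. The procedure makes $O(k(k+\log n))$ calls to Lemma 5.

**Finding the anchors.** List all options in time $O(2^kn^2d)$. Start with $Y=\emptyset$ and repeat the following round.

1. Every item of $Y$ has an anchor. Find the loaded bins of a packing of $Y$. If there is no packing, answer NO.
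2. Take the items $i\notin Y$ in turn. Let $Z$ be the set of slots in the currently loaded bins, so that $G-Z$ has a perfect matching.
   - If some $e\in E_{\{i\}}$ lies in a perfect matching of $G-Z$, add the loaded bin $(e,\{i\})$ and continue.
   - Otherwise $Z$ is an anchor for $i$. Add $i$ to $Y$ and start a new round.
3. If every item has been placed, answer YES.

The answer NO is correct because a packing of $[k]$ restricts to a packing of $Y$.

An edge lies in a perfect matching of $G-Z$ exactly when its entry in the inverse of the symbolic Tutte matrix is nonzero [8]. Each test in step 2 therefore takes one random matrix inversion, and errs with probability $O(n^3/p)$.

The set $Y$ grows by one item per round. Hence there are at most $k+1$ rounds, and the factors $2^{|Y|}$ sum to less than $2^{k+1}$. This gives the stated running time.

All random tests are correct with probability $1-O(n^5/p)$. To make the error one-sided, we answer NO upon any inconsistency. Before answering YES we check the loaded bins, and we certify a perfect matching on the other slots by a nonzero Tutte determinant. ∎

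## 3. Proof of Theorem 2

Now $d=1$. Define the *greedy pairing* of the slots as follows. Repeatedly take a largest remaining slot $x$, and pair it with a largest other remaining slot $y$ satisfying $x+y\le1$.

**Lemma 6.** If the instance is feasible, then the greedy pairing pairs all slots, and there is a packing in which every unloaded bin is a greedy pair.

*Proof.* Start from any packing and process the greedy pairs in order. We maintain the invariant that each processed pair either is an unloaded bin or has both its slots in loaded bins. In particular, an unprocessed slot in an unloaded bin has an unprocessed partner.

Let $(x,y)$ be the next pair.

- Suppose $x$ is in an unloaded bin with $y'$. Then $y'\le y$ by the choice of $y$. Swap $y$ and $y'$.
- Suppose $x$ is in a loaded bin and $y$ is in an unloaded bin with $x'$. Then $x'\le x$. Swap $x$ and $x'$.
- Otherwise both slots are in loaded bins, and we do nothing.

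A swap creates the unloaded bin $\{x,y\}$, makes no other bin heavier, and moves only unprocessed slots. So feasibility and the invariant are preserved.

If we apply the argument after removing the small items, the first case always occurs. The slot $y'$ then shows that the greedy pairing never gets stuck. ∎

By Lemma 6, it suffices to rearrange at most $k$ greedy pairs. These pairs and the loaded bins form alternating cycles.

Write $\bar x$ for the greedy partner of $x$. We traverse the cycles by *routes*. The state of a route is either $\bot$ or a pair of slots, and there are three kinds of move.

| Move | Change of state | Bin created | Pair registered |
|---|---|---|---|
| open | $\bot\to(a,\bar a)$ | none | $\{a,\bar a\}$ |
| extend | $(a,x)\to(a,\bar y)$ | $\{x,y\}\cup X$ | $\{y,\bar y\}$ |
| close | $(a,x)\to\bot$ | $\{x,a\}\cup X$ | none |

Each created bin must fit, and the sets $X\subseteq[k]$ must be nonempty and pairwise disjoint. A route from $\bot$ to $\bot$ is *good* if it packs all of $[k]$ and registers no pair twice.

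A good route uses every slot of its registered pairs exactly once, so the unregistered pairs complete it to a packing. Conversely, the packing from Lemma 6 gives a good route. A good route has at most $2k$ moves and at most $k$ registrations.

We enforce distinctness with Nederlof's dynamic representative sets [9]. We include a proof because we need unions to be computed coordinatewise.

Let $b=\lceil\sqrt k\rceil$. We use two deterministic constructions from [10]:

- a family of $k^{O(1)}\log n$ maps from the greedy pairs to $[k^2]$, such that every set of at most $k$ pairs is mapped injectively by one of them;
- a family $\mathcal U$ of $2^bb^{O(\log b)}\log k$ subsets of $[k^2]$, such that for all disjoint $A,B$ with $|A|+|B|\le b$, some $U\in\mathcal U$ contains $A$ and misses $B$.

Try every map, and every division of $[k^2]$ into $b$ intervals. There are $2^{O(\sqrt k\log k)}\log n$ choices. Given a good route, some choice makes its registered pairs have distinct images, with at most $b$ images in each interval.

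Fix a choice, and write $A_j$ for the part of $A\subseteq[k^2]$ in interval $j$. All families below consist of sets with $|A_j|\le b$ for every $j$.

An *index* is a tuple $(c_j,U_j)_{j\le b}$ with $0\le c_j\le b$ and $U_j\in\mathcal U$. There are $2^{k+O(\sqrt k\log^2k)}$ indices. We use three terms.

- $A$ *fits* an index if $|A_j|=c_j$ and $A_j\subseteq U_j$ for all $j$.
- $B$ *avoids* an index if $|B_j|\le b-c_j$ and $B_j\cap U_j=\emptyset$ for all $j$.
- $A$ and $B$ are *compatible* if they are disjoint and $|A_j|+|B_j|\le b$ for all $j$.

A set $R$ of indices *represents* a family $\mathcal F$ if:

(R1) every index fitted by a member of $\mathcal F$ belongs to $R$;

(R2) every set that avoids an index in $R$ is compatible with a member of $\mathcal F$.

It follows that $\mathcal F\ne\emptyset$ exactly when $R\ne\emptyset$. A union of families is represented by the union of their representations. The indices with all $c_j=0$ represent $\{\emptyset\}$.

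**Lemma 7** (after [9]). Let $e$ lie in interval $j$. From a representation $R$ of $\mathcal F$ we can compute a representation of
$$\mathcal F+e=\{A\cup\{e\}:A\in\mathcal F,\ e\notin A,\ |A_j|<b\}$$
in time $2^{k+O(\sqrt k\log^2k)}$.

*Proof.* Consider an index $\iota$ whose $j$-th component $(c,U')$ satisfies $c\ge1$ and $e\in U'$. Put $\iota$ in $R'$ if the following condition holds. For every subset $B_j$ of interval $j$ with $|B_j|\le b-c$ and $B_j\cap U'=\emptyset$, there is a set $U\in\mathcal U$ missing $B_j\cup\{e\}$ such that replacing $(c,U')$ by $(c-1,U)$ gives an index in $R$. Checking this takes time $2^{O(\sqrt k\log k)}$ per index.

For (R1), let $A\cup\{e\}\in\mathcal F+e$ fit $\iota$, and take any such $B_j$. The sets $A_j$ and $B_j\cup\{e\}$ are disjoint and have total size at most $b$. So some $U\in\mathcal U$ contains the first and misses the second. Then $A$ fits the modified index, which therefore lies in $R$.

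For (R2), let $B$ avoid $\iota\in R'$. Then $e\notin B$, and $B\cup\{e\}$ avoids an index in $R$. Hence $B\cup\{e\}$ is compatible with some $A\in\mathcal F$. The set $A\cup\{e\}$ belongs to $\mathcal F+e$ and is compatible with $B$. ∎

**The dynamic program.** Consider the routes of $m\le2k$ moves that go from $\bot$ to a state $\sigma$ and pack exactly $Y$. Keep those whose registered images are distinct, with at most $b$ per interval. Let $\mathcal F(m,\sigma,Y)$ be the family of their image sets. We compute representations of these families in order of increasing $m$.

An opening move is an application of Lemma 7. For an extending or closing move, fix the slots involved. For each $Y$ we need the union of $\mathcal F(m,\sigma,Y\setminus X)$ over all nonempty $X\subseteq Y$ that fit with these slots. For each index separately, this is a subset convolution of two $0/1$ functions, which takes time $2^kk^{O(1)}$ for all $Y$ together [11]. An extending move then applies Lemma 7.

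Accept if some $\mathcal F(m,\bot,[k])$ is nonempty. Distinct images imply distinct pairs, so acceptance is sound for every choice of map and intervals. A feasible instance is accepted for the right choice. The total time is $4^{k+O(\sqrt k\log^2k)}n^{O(1)}$. ∎

## 4. Proof of Theorem 3

We extend the clause encoding of [1] so that the choice of two large items also assigns variables.

Remove tautological clauses and repeated literals. Put $r=\lfloor N/(C+3)\rfloor$ and $k=N-2r$. Split the variables into a main group of size $k$ and two groups of size $r$. Guess the number $t$ of true main variables, and let $\nu_K$ be the number of negated main variables in clause $K$.

The instance has $\ell=2^{r+1}$ bins and the following items:

- an item $u_\alpha$ for each assignment $\alpha$ to the first short group;
- an item $v_\beta$ for each assignment $\beta$ to the second short group;
- $2^r-1$ copies each of $P$ and $Q$, and one item $F$;
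- a small item $s_i$ for each main variable.

Their coordinates, before scaling to unit capacities, are as follows.

| | 1 | 2 | 3 | 4 | 5 | clause $K$ |
|---|---|---|---|---|---|---|
| capacity | 1 | 1 | 1 | $k$ | $k$ | $2k+1$ |
| $u_\alpha$ | 0 | 1 | 0 | 0 | $k-t$ | $2k-t-\nu_K+[\alpha\not\models K]$ |
| $v_\beta$ | 0 | 0 | 1 | 0 | 0 | $[\beta\not\models K]$ |
| $P$ | 1 | 0 | 1 | $k$ | 0 | 0 |
| $Q$ | 1 | 1 | 0 | $k$ | 0 | 0 |
| $F$ | 1 | 1 | 1 | $t$ | 0 | 0 |
| $s_i$ | 0 | 0 | 0 | 1 | 1 | 0, 1 or 2 |

The last entry is $0$, $1$ or $2$ according as variable $i$ is positive in $K$, absent from $K$, or negated in $K$. Every large item fills coordinate 2 or coordinate 3, so no three of them fit together.

The items $P,Q,F$ occupy distinct bins and leave one bin free. The $u$-items must go one each into the $P$-bins and the free bin. The $v$-items must go one each into the $Q$-bins and the free bin. Any pair $u_\alpha,v_\beta$ can be the one in the free bin.

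Coordinates 4 and 5 force exactly $t$ small items into the free bin and the others into the bin of $F$. Read the small items in the free bin as true variables. If $\sigma$ main literals of $K$ are satisfied, then the load of the free bin in coordinate $K$ is
$$2k+2-\sigma-[\alpha\models K]-[\beta\models K].$$
This fits exactly when $K$ is satisfied. No other bin can overflow in a clause coordinate.

Thus the formula is satisfiable exactly when some $t$ gives a feasible instance. Since $n\le2^{r+2}+k$ and $d=M+5$, the assumed algorithm decides this in time $(2^{N-\varepsilon r}+2^{Cr})(NM)^{O(1)}$. ∎

## 5. Proof of Theorem 4

### 5.1 Large items can test prefix sums

**Lemma 8.** Let $a_1,\dots,a_k$ be positive integers with sum $S$, and let $\{0,S\}\subseteq\mathcal P\subseteq\{0,\dots,S\}$. In polynomial time we can build a Bin Packing instance with $k$ small items and $2|\mathcal P|-2$ large items that is feasible exactly when the $a_i$ can be ordered with all prefix sums in $\mathcal P$.

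*Proof.* Put $Q=kS+1$. Use $|\mathcal P|-1$ bins of capacity $20Q$, and the following items:

- a small item $ka_i+1$ for each $i$;
- a *lower* item $7Q+kx$ for each $x\in\mathcal P\setminus\{S\}$;
- an *upper* item $13Q-ky-1$ for each $y\in\mathcal P\setminus\{0\}$.

Upper items have size at least $12Q$ and lower items at least $7Q$. So both kinds are large, and every bin of a packing holds exactly one of each.

A bin with lower item $x$ and upper item $y$ has residual capacity $k(y-x)+1$. Its set $X$ of small items satisfies
$$k\sum_{i\in X}a_i+|X|\le k(y-x)+1 .$$
Since $k\ge2$, this gives $\sum_{i\in X}a_i\le y-x$. Both sides sum to $S$ over all bins, so equality holds in every bin. Consequently $|X|\le1$.

View each bin as an arc $x\to y$. The arcs are nondecreasing, and every point other than $0$ and $S$ has indegree and outdegree one. They therefore form a path from $0$ to $S$, together with loops. Each arc of the path carries one item $i$ with $a_i=y-x$, and loops carry none. This is the required ordering.

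Conversely, an ordering defines such a path, and loops at the unused points complete the packing. ∎

### 5.2 Encoding set partitions

In *Labelled Partition* we are given families $\mathcal F_1,\dots,\mathcal F_q$ of $s$-subsets of $[u]$, where $u=qs$. A solution is a partition $(X_1,\dots,X_q)$ of $[u]$ with $X_j\in\mathcal F_j$ for all $j$.

**Lemma 9.** Suppose that $|\mathcal F_j|\le L$ for all $j$. In time $(uL)^{O(1)}$ we can compute an integer $H=(uL)^{O(1)}$ and weights $h:[u]\to\mathbb Z_{\ge0}$, with $h(X)<H$ for every $s$-set $X$, that have the following property.

Let $\Phi$ be any multiset of $qD$ integers in $[0,H)$ with sum $h([u])$, where $D\geq1$. In time $(uLD)^{O(1)}$ we can build a Bin Packing instance with $u+qD$ small items such that:

(i) if it is feasible, then Labelled Partition has a solution;

(ii) it is feasible if there are a solution $(X_j)$ and a division of $\Phi$ into $q$ groups of size $D$ whose sums are $h(X_1),\dots,h(X_q)$.

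*Proof.* Let $\mathcal Q_j$ consist of the initial segments, in increasing order, of the sets in $\mathcal F_j$. For $P,P'\in\mathcal Q_j$ and $i\in[u]$, consider the integer
$$\sum_{a\in P}3^a+3^i-\sum_{a\in P'}3^a .$$
By uniqueness of ternary expansions, it vanishes only if $i\notin P$ and $P'=P\cup\{i\}$.

There are $(uL)^{O(1)}$ such integers, and each nonzero one has $O(u)$ prime divisors. By trial we find a prime $p=(uL)^{O(1)}$ that divides none of the nonzero ones. Put $h(i)=3^i\bmod p$ and $H=sp$. Then, for $P,P'\in\mathcal Q_j$,
$$h(P)+h(i)=h(P')\ \Longrightarrow\ i\notin P\text{ and }P'=P\cup\{i\}. \tag{3}$$

We apply Lemma 8 to the *element lengths* $12H+h(i)$ for $i\in[u]$ and the *filler lengths* $8H-\varphi$ for $\varphi\in\Phi$.

To define $\mathcal P$, take $q$ phases, each consisting of $s$ element steps followed by $D$ filler steps. Put $\beta_0=0$. Let $\beta_\lambda-\beta_{\lambda-1}$ be $12H$ for an element step and $8H$ for a filler step. Layer $\lambda$ consists of the points $\beta_\lambda+o$, where the allowed offsets $o$ are:

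- only $0$, at the start and at the end of each phase;
- the values $h(P)$ with $P\in\mathcal Q_j$ and $|P|=a$, after the $a$-th element step of phase $j$;
- all integers in $[0,H)$, in the remaining layers.

Let $\mathcal P$ be the union of the layers. The lengths sum to its last point.

The distance between two points of $\mathcal P$ is less than $H$ within a layer. It lies in $(7H,9H)$ across one filler step and in $(11H,13H)$ across one element step. Across two or more steps it exceeds $15H$.

A valid ordering therefore advances one layer at a time, and uses element lengths exactly at the element steps. By (3) and induction, the first $a$ elements used in phase $j$ form a member of $\mathcal Q_j$. So the $s$ elements of that phase form a member of $\mathcal F_j$. This proves (i).

For (ii), use in phase $j$ the elements of $X_j$ in increasing order, followed by the $j$-th group of fillers. ∎

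### 5.3 Proof of part (b)

We reduce from Multicoloured Clique, which is W[1]-hard. Suppose there are $\kappa\ge3$ colour classes and $N$ vertices, named by strings of $r=\lceil\log_2N\rceil$ bits.

For each ordered pair $(a,b)$ of distinct classes, take a block of elements $[r]\times\{0,1\}$. The *code* of a vertex $v$ in a block is $\{(i,v_i):i\in[r]\}$.

- The family for class $a$ has one set for each of its vertices $v$. This set consists of the codes of $v$ in all blocks $(a,b)$.
- The family for the pair $\{a,b\}$ has one set for each edge $vw$ between these classes. This set consists of the complement of the code of $v$ in block $(a,b)$, the complement of the code of $w$ in block $(b,a)$, and $(\kappa-3)r$ elements private to this family.

All sets have size $s=(\kappa-1)r$, and solutions correspond exactly to multicoloured cliques.

Apply Lemma 9 with $D=s$ and the multiset $\Phi=\{h(i):i\in[u]\}$. We obtain an equivalent Bin Packing instance of size $(\kappa N)^{O(1)}$ with $k=O(\kappa^3\log N)$.

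If $\gamma(k)\ge\kappa^3$, the assumed algorithm takes polynomial time. Otherwise $k$ is bounded by a computable function of $\kappa$. In both cases we have an FPT algorithm. ∎

### 5.4 Proof of part (a)

Here we must use only $u+o(u)$ small items. Let the Set Cover instance have $M\le2^{u^{1/10}}$ sets and budget $t\ge1$. Put $s=\lceil u^{1/4}\rceil$. Add fewer than $s$ new elements, contained in every set, so that $u=qs$.

**Step 1: reduction to Labelled Partition.** Given a cover, assign each element to one of its covering sets. List the elements set by set, and cut the list into $q$ pieces of length $s$. Fewer than $q$ sets contribute to more than one piece. Call these sets *shared*.

Guess the shared sets. For each piece $j$, also guess the number $t_j\le s$ of other sets contributing to it. Keep only the guesses that use at most $t$ sets in total. There are at most $((M+1)(s+1))^q=2^{o(u)}$ guesses.

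Let $\mathcal F_j$ consist of the $s$-sets that can be covered by the shared sets and at most $t_j$ further sets. It can be listed in time $u^s2^sM\,u^{O(1)}=2^{o(u)}$. A cover exists exactly when some guess gives a solvable instance.

**Step 2: shrinking the families.** Put $\Lambda=\lceil\sqrt{\log_2u}\rceil$ and $L=2^{s\Lambda}$. We reduce to $2^{o(u)}$ instances whose families are subfamilies of the $\mathcal F_j$ of size at most $L$. The idea of sparsifying around a lexicographically first solution also appears in recent work on Hamiltonicity [12]; see also [6].

For $J\subseteq[q]$, call a tuple $(X_j)_{j\in J}$ of disjoint sets $X_j\in\mathcal F_j$ *canonical* if it is lexicographically first among such tuples with the same union. A canonical tuple is determined by $J$ and its union $Z$. Dynamic programming finds it in time $2^{|Z|+o(u)}$.

Let $X^*$ be the lexicographically first solution. Every subtuple of $X^*$ is canonical, since otherwise it could be replaced by an earlier one.

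Divide $[q]$ into $g=\lceil\log_2u\rceil$ nearly equal groups. For each group $J$, list the collection $\mathcal C_J$ of its canonical tuples. We have
$$|\mathcal C_J|\le\binom{u}{s|J|}\le(2eg)^{s|J|}.$$
The listing thus takes time $2^{o(u)}$, and $\prod_J|\mathcal C_J|\le(2eg)^u$.

Call a set *popular* for $j\in J$ if it is the $j$-th entry of at least a $1/L$ fraction of the surviving tuples in $\mathcal C_J$. While some $X_j^*$ is not popular, *pin* $j$: discard all tuples of $\mathcal C_J$ whose $j$-th entry is not $X_j^*$.

The subtuples of $X^*$ always survive, and each pin divides $\prod_J|\mathcal C_J|$ by more than $L$. The pinned sets therefore contain at most
$$u\log_2(2eg)/\Lambda=o(u)$$
elements in total. They form a canonical tuple, so they are determined by their labels and their union. We can try all $2^{o(u)}$ possibilities.

For each possibility that leaves every $\mathcal C_J$ nonempty, replace $\mathcal F_j$ by its at most $L$ popular sets. The right possibility preserves $X^*$, and no possibility creates a new solution.

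**Step 3: using few fillers.** Apply Lemma 9 to each resulting instance. Here $H=2^{O(s\Lambda)}$. Put
$$D=\lceil\log_sH\rceil=O\big(s/\sqrt{\log u}\big).$$
The base-$s$ expansion writes each $h(X_j^*)$ as a sum of $D$ numbers of the form $m s^a$, with $0\le m<s$ and $0\le a<D$.

Guess the multiset $\Phi$ of all $qD$ of these numbers, discarding guesses that violate the hypotheses of Lemma 9. There are at most $sD$ possible values, so there are at most $(qD+1)^{sD}=2^{o(u)}$ guesses. By Lemma 9, every guess is sound and the right guess gives a feasible instance.

Altogether we have built $2^{o(u)}$ Bin Packing instances. Each has size $2^{o(u)}$ and $k=u+qD=u+o(u)$ small items. At least one is feasible exactly when the cover exists. Solving all of them takes time $c^{u+o(u)}$, after standard error reduction if the assumed algorithm is randomized. ∎
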